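\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\mathbf p}

\begin{document}
\title{Fundamental theorems for covariants of classical groups over an arbitrary ring.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $U$ be a maximal unipotent subgroup of a split group $G=GL(V)$, $O(V)$ or $Sp(V)$ over a commutative ring $K$, and let $W$ be a sum of copies of $V$ and $V^*$. We find a minimal system of generators of $K[W]^U$ for every $K$. Shmel'kin's characteristic zero system remains valid unless $G=O(V)$ and $2$ is not invertible. In that case one needs traces in the spin representation, of unbounded degree. We also determine the syzygies for any number of vectors and covectors: in closed form for Shmel'kin's system, and as straightening relations in general.

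\section{Main theorem.}

Let $K$ be a non-zero commutative ring and $V=K^n$, with basis $e_1,\dots,e_n$. Write $x_i$ for the coordinates on $V$ and $y_i$ for the dual coordinates on $V^*$. Put $\bar i=n+1-i$ and $r=[n/2]$. We consider four cases.

A) $G=GL(V)$, $n\ge2$.

B) $G=O(V)$, $n=2r+1\ge3$, for the form $q=\sum_{i\le r}x_ix_{\bar i}+x_{r+1}^2$.

C) $G=Sp(V)$, for the form $b(v,w)=\sum_{i\le r}(x_i(v)x_{\bar i}(w)-x_{\bar i}(v)x_i(w))$.

D) $G=O(V)$, $n=2r\ge4$, for the form $q=\sum_{i\le r}x_ix_{\bar i}$.

\noindent In cases B and D we put $b(v,w)=q(v+w)-q(v)-q(w)$. Let $U\subset G$ be the group scheme of upper unitriangular matrices; it is trivial for the omitted values of $n$. Let $W=lV\oplus mV^*$, with points $(v_1,\dots,v_l,\phi_1,\dots,\phi_m)$, where $m=0$ outside case A. The algebra of covariants $K[W]^U$ consists of the polynomials fixed by $U(K')$ for all $K$-algebras $K'$.

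Over an algebraically closed field of characteristic zero, Shmel'kin \cite{sh} gave a minimal system of generators of this algebra. He also found the syzygies in case A for $m=0$ and for $l+m\le n$. We remove the restrictions on the ground ring and on $l,m$.

\begin{theorem}\label{main}
For all $K,l,m$ we have $K[W]^U=K\otimes\Z[W]^U$, and the set $\M$ described below is a minimal system of homogeneous generators of this algebra.
\end{theorem}

For index sets $I,J$ with $h$ elements put
$$p_h(I)=\det(x_{\bar i}(v_j))_{i\le h,\,j\in I},\qquad p^*_h(J)=\det(y_i(\phi_j))_{i\le h,\,j\in J},\qquad p_0=p_0^*=1.$$
In case D, replacing $x_{r+1}$ by $x_r$ in $p_r(I)$ gives a minor $p'_r(I)$. The {\it pairings} are the functions $\phi_j(v_i)$ in case A, the $b(v_i,v_j)$ with $i<j$ in the other cases, and also the $q(v_i)$ in cases B and D.

If $G\ne O(V)$ or $2$ is invertible in $K$, then $\M$ is the system of \cite{sh}:

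\noindent$\bullet$ the pairings;

\noindent$\bullet$ the $p_h(I)$, where $1\le h\le r$ in case C and $1\le h\le n$ otherwise;

\noindent$\bullet$ the $p^*_h(J)$, $1\le h\le n$, in case A, and the $p'_r(I)$ in case D.

\smallskip
Now let $G=O(V)$, and let $S=S^+\oplus S^-$ be the exterior algebra on $\theta_1,\dots,\theta_r$, split by parity, with projections $\pi_\pm$. For $i\le r$ let $e_i$ act on $S$ as $\partial/\partial\theta_i$ and $e_{\bar i}$ as multiplication by $\theta_i$. In case B let $e_{r+1}$ act as $\pi_+-\pi_-$. Then $v^2=q(v)$ for $v\in V$. Put $\xi_h=e_1\cdots e_h$ for $0\le h\le r$, and $\xi'_r=\xi_{r-1}e_{r+1}$ in case D. Let $v_I$ be the product of the $v_i$, $i\in I$, in increasing order. Define
$$T_h(I)=\tr(\xi_hv_I),\qquad T^\pm_h(I)=\tr(\pi_\pm\xi_hv_I),\qquad T'_r(I)=\tr(\xi'_rv_I).$$
Note that $\pi_-\xi_r=\pi_+\xi'_r=0$. If $2$ is not invertible in $K$, then $\M$ is as follows.

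\smallskip
In case B:

\noindent$\bullet$ the pairings and the $p_h(I)$, $1\le h\le r$;

\noindent$\bullet$ $T_h(I)$ for $0\le h\le r$ and $|I|\ge n-h$.

\smallskip
In case D:

\noindent$\bullet$ the pairings and the $p_h(I)$, $1\le h\le r-1$;

\noindent$\bullet$ $T^+_h(I)$ for $0\le h\le r$, $|I|\ge n-h$, $|I|\equiv h\pmod 2$;

\noindent$\bullet$ $T'_r(I)$ for $|I|\ge r$, $|I|\equiv r\pmod 2$;

\noindent$\bullet$ $T^-_h(I)$ for $2\le h\le r-2$, $|I|\ge n-h+2$, $|I|\equiv h\equiv r\pmod 2$.

\smallskip
These traces have degree $|I|$. Their weights are $\omega_h=\varepsilon_1+\dots+\varepsilon_h$, except that $T'_r(I)$ has weight $\omega_{r-1}-\varepsilon_r$. Thus in characteristic $2$ each of these weights requires generators of unbounded degree as $l$ grows. The last family first appears for $n=8$. The syzygies are described in Theorems \ref{syz} and \ref{str}.

For the invariants of $G$, the characteristic free theory is due to De Concini and Procesi \cite{dp}, apart from $O(V)$ in characteristic $2$. There Domokos and Frenkel \cite{df2} constructed indecomposable invariants by dividing Pfaffian expressions by powers of $2$. By (\ref{wick2}) below, these are our traces of weight zero. Generators of the invariants for $n=3,4$ are given in \cite{df1,do}.

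Over $\mathbb C$, standard monomial bases and toric degenerations of algebras of covariants and related algebras were obtained in \cite{ja,kl,hkl,wa,man}, and single modules of covariants were resolved in \cite{ew}. So for complex $GL(V)$ and $Sp(V)$, Section \ref{S4} is a variant of known results. For $O(V)$, the standard monomial theories just cited assume $n>2l$; see the discussion in \cite{eh}. We take from these works the comparison of leading monomials with the Pieri rule, and the splitting of a pattern into layers. Our main tool is Lemma \ref{ext}, which builds covariants over $\Z$ one variable at a time.

\section{Proof of Theorem 1.}\label{S2}

The following polynomials will be called {\it basic}: the pairings; the $p_h,p_h^*$ in case A; the $p_h$ with $1\le h\le r$, and $p'_r$, in the other cases; and, for $G=O(V)$, all traces
$$\tr(\pi\xi v_{i_1}\cdots v_{i_N}).$$
Here $\xi$ is some $\xi_h$ or $\xi'_r$, the indices are arbitrary, and $\pi=1$ in case B, $\pi=\pi_\pm$ in case D. All these have integer coefficients and are $U$-invariant. For the traces it suffices to check this over $\mathbb C$, where the action on $S$ is $Spin$-equivariant and $U$ fixes $\xi$. Let $A\subseteq\Z[W]^U$ be the ring they generate. We let $l,m$ vary; $A$ is stable under renaming and identifying vector variables, and likewise covector variables.

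Call the coordinates on $W$ {\it letters}, and list them in the order
$$x_1(v_1),\dots,x_n(v_1),\ x_1(v_2),\dots,x_n(v_l),\ y_n(\phi_1),\dots,y_1(\phi_1),\dots,y_1(\phi_m).$$
The {\it word} of a monomial lists its letters in this order. Of two words of the same multidegree, the greater is the one with the earlier letter at the last place where they differ. This is the reverse lexicographic order, so leading monomials multiply. The leading monomial $q_t^\circ$ of $q(v_t)$ is $x_{r+1}^2$ in case B and $x_rx_{r+1}$ in case D. A monomial is {\it reduced} if no $q_t^\circ$ divides it. In cases A and C there are no $q_t^\circ$.

The letters $x_i,y_i$ have weights $-\varepsilon_i,\varepsilon_i$, where $\varepsilon_{\bar i}=-\varepsilon_i$ outside case A. A letter is {\it admissible} for a dominant weight $\lambda$ if adding its weight to $\lambda$ gives a dominant weight. For the letter $x_{r+1}$ in case B we require $\lambda_r>0$ instead. The {\it partial weights} of a word are the weights of its initial segments. A word is {\it admissible} if each letter is admissible for the weight of the preceding segment. Let $\Gamma$ be the set of monomials $\mu\prod_t(q_t^\circ)^{a_t}$, where $\mu$ is reduced and has an admissible word.

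\begin{lemma}\label{count}
For any field $\mathbf k$, the dimension of each multihomogeneous component of $\mathbf k[W]^U$ is the number of elements of $\Gamma$ of that multidegree.
\end{lemma}

Let $f$ be multilinear, and let $z$ be a coordinate of a new last vector or covector. An {\it extension} of $f$ by $z$ is a multilinear weight vector $fz+\sum f_{z'}z'$, where $z'$ runs over the coordinates of the new variable that come after $z$. Its leading term is that of $f$ times $z$.

\begin{lemma}\label{ext}
Let $g$ be $1$ or a multilinear basic polynomial, and let $z$ be admissible for the weight of $g$. Then $g$ has an extension by $z$ in $A$.
\end{lemma}

\begin{lemma}\label{red}
$K\otimes A$ is generated by $\M$.
\end{lemma}

\begin{lemma}\label{min}
Over a field, $\M$ is linearly independent modulo products of covariants of positive degree.
\end{lemma}

We now deduce the theorem. First we observe:

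\smallskip\noindent
$(*)$ {\it Let $f\in A$ be multilinear of weight $\lambda$, with $\lambda_1\le1$ in case D. Then $f$ has an extension in $A$ by any letter $z$ admissible for $\lambda$.}

\smallskip\noindent
We may assume that $f$ is a product of basic polynomials. By Lemma \ref{ext} it is enough that $z$ be admissible for one factor. In cases A, B, C, admissibility is either automatic or says that $\langle\lambda,\alpha^\vee\rangle>0$ for one simple root $\alpha$ depending on $z$. So it passes to some factor. In case D at most one factor has non-zero weight. This proves $(*)$.

Call a reduced monomial $\gamma\neq1$ {\it simple} if its word $w$ is admissible and all coordinates of its partial weights are $0,\pm1$. Give each letter of $w$ its own vector or covector variable. Repeated use of $(*)$ yields a multilinear element of $A$ with leading term $w$. Now identify the variables back. Any other word $w'<w$ of this element turns into its sorted form. Sorting does not increase a word, so that form is still less than $w$. We obtain $F_\gamma\in A$ with leading term $\gamma$.

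Next let $\mu$ be reduced with an admissible word. Each letter of non-zero weight changes one coordinate of the partial weight, whose absolute value moves between $s-1$ and $s$ for some $s\ge1$. Assign the letter to the $s$-th {\it layer} $\mu_s$. Assign the letters of weight zero to $\mu_1$. The partial weights of $\mu_s$ come from those of $\mu$ by replacing each coordinate $a$ by its sign if $|a|\ge s$, and by $0$ otherwise. This preserves dominance, so the non-trivial layers are simple. Hence the {\it standard products}
\begin{equation}\label{std}
F_{\mu_1}F_{\mu_2}\cdots\prod_tq(v_t)^{a_t}\in A
\end{equation}
have as leading terms exactly the elements of $\Gamma$, each with coefficient $1$.

Fix a multidegree. Let $R$ be that component of $\Z[W]$, and $L\subseteq R$ the span of the standard products. Then $R/L$ is free. The coaction minus the map $f\mapsto f\otimes1$ induces a map $R/L\to R\otimes\Z[U]$ of free abelian groups. By Lemma \ref{count} it is injective over every prime field. So it is split injective, and remains injective over $K$. Therefore {\it the standard products form a basis of $K[W]^U$}, and $K[W]^U=K\otimes A$.

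By Lemma \ref{red}, $\M$ generates. If one of its elements could be omitted, it could be omitted over a residue field of $K$. When $2$ is not invertible, we choose this field of characteristic $2$. This contradicts Lemma \ref{min}. $\Box$

\section{Proof of Lemmas 1--4.}

{\it Proof of Lemma \ref{count}.} We may assume $\mathbf k$ algebraically closed, and replace $G$ by its identity component. Let $N_d$ be the space of forms of degree $d$ in one vector or covector, taken modulo $q$ in cases B and D. It is the space of sections of a line bundle on a flag variety of $G$, namely a projective space or a smooth quadric. So it is an induced module $H^0(\lambda)$.

A good filtration is one whose quotients are induced modules. Tensor products of modules with good filtrations have good filtrations \cite{ma}. On such modules the functor of $U$-invariants is exact, and the dimension of the invariants is the number of Weyl characters $\chi(\lambda)$ in the character \cite[II.4]{jan}.

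Each component of $\mathbf k[W]$ is filtered, by the monomials in the $q(v_t)$, with quotients that are tensor products of modules $N_d$. It remains to apply repeatedly the Pieri rule
$$\chi(\lambda)\,\mathrm{ch}\,N_d=\sum_\mu\chi(\lambda+\mathrm{wt}\,\mu).$$
Here $\mu$ runs over the reduced monomials of degree $d$ in one vector or covector whose words are admissible when started from $\lambda$. For cases B, C, D this is the one-row case of Nakashima's rule \cite{na}. $\Box$

\medskip
{\it Proof of Lemma \ref{ext}.} For $z=x_n$ or $y_1$ take $gz$. No other letter is admissible for the weight $0$. Denote the new variable by $v$ or $\phi$.

Let $g=p_h(I)$; the minors $p^*_h$ are symmetric to these. In cases B and D we may assume $h<r$, because $p_r(I)=\pm T_r(I)$ and $p'_r(I)=\pm T'_r(I)$. The remaining admissible letters are these.

\noindent$\bullet$ $x_{n-h}$, when $p_{h+1}$ is basic, and $x_r$ in case D with $h=r-1$. Take $\pm p_{h+1}$, respectively $\pm p'_r$, on the vectors indexed by $I$ and $v$.

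\noindent$\bullet$ $y_{\bar h}$ in case A, and $x_h$ in the other cases. In the determinant $p_h(I)$, replace the row $x_{\bar h}(v_j)$ by $\phi(v_j)$, respectively $b(v,v_j)$. The result lies in $A$. The coefficient of each earlier letter has two proportional rows, and the coefficient of $z$ is $\pm g$.

Now let $g=\tr(\pi\xi X)\neq0$, with $X$ a product of vectors. We use $v=\sum x_j(v)e_j$ and $\xi_he_j=0$ for $j\le h$. The remaining admissible letters are these.

\noindent$\bullet$ $x_h$, for $\xi=\xi_h$, $h\ge1$. Take $\tr(\pi\xi_{h-1}vX)$.

\noindent$\bullet$ $x_{r+1}$, for $\xi=\xi'_r$. Here $\pi=\pi_-$. Take $\tr(\pi_-\xi_{r-1}vX)$; the term with $x_r$ vanishes since $\pi_-\xi_r=0$.

\noindent$\bullet$ $x_{r+1}$, for $\xi=\xi_r$ in case B. Take $(-1)^r\tr(\xi_rvX)$, and use $\xi_re_{r+1}=(-1)^r\xi_r$.

\noindent$\bullet$ $x_{n-h}$, for $\xi=\xi_h$, $h<r$. Take $\tr(\pi YX)$, where
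\begin{equation}\label{comm}
Y=\xi_{h+1}v+(-1)^hv\xi_{h+1}=\sum_{i=1}^{h+1}(-1)^{h+1-i}x_{\bar i}(v)\,e_1\cdots\widehat{e_i}\cdots e_{h+1}.
\end{equation}
The second expression shows that this is an extension. The first shows that it lies in $A$, since $\tr(\pi v\xi_{h+1}X)=\tr(\pi'\xi_{h+1}Xv)$, where $v\pi'=\pi v$.

\noindent$\bullet$ $x_r$, for $\xi=\xi_{r-1}$ in case D. Do the same with $\xi'_r$ in place of $\xi_r$. $\Box$

\medskip
{\it Proof of Lemma \ref{red}.} Only $G=O(V)$ needs an argument. By the Clifford relations, every trace is a $\Z[q,b]$-combination of traces with the same $\pi,\xi$ and strictly increasing indices.

Over $\mathbb Q$, identify the Clifford algebra with $\bigwedge V$ by antisymmetrization, and write $X_d$ for the component of $X$ of degree $d$. Let $\Pf(J)$ be the Pfaffian with entries $b(v_i,v_j)$, $i<j$ in $J$. Wick's formula, with the signs of the shuffles, reads
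\begin{equation}\label{wick}
(v_I)_{|I|-2s}=2^{-s}\sum_{J\subseteq I,\ |J|=2s}\pm\Pf(J)\bigwedge_{i\in I\setminus J}v_i .
\end{equation}
Components of degree $0<d<n$ are traceless on $S$, and in case D on both $S^\pm$. The element $e_1\wedge\dots\wedge e_n$ acts as $\pm2^{-r}$ in case B and as $\pm2^{-r}(\pi_+-\pi_-)$ in case D. The product of $\xi_h$ with $\bigwedge_{j\in J}v_j$ has a component of degree $0$ only if $|J|=h$, and it is $\pm2^{-h}p_h(J)$. It has a component of degree $n$ only if $|J|=n-h$, and it is $\pm p_{n-h}(J)\,e_1\wedge\dots\wedge e_n$. Put $M=|I|+h$. With suitable signs in $P_a=\sum_{|J|=a}\pm\Pf(I\setminus J)p_a(J)$, we get
\begin{equation}\label{wick2}
\begin{aligned}
T_h(I)&=2^{r-M/2}P_h+2^{(n-M)/2}P_{n-h}&&\text{in case B},\\
2T^\pm_h(I)&=2^{r-M/2}(P_h\pm P_{n-h})&&\text{in case D}.
\end{aligned}
\end{equation}
Here $P_a=0$ if $|I|-a$ is odd or negative. There is a similar formula for $T'_r$ in terms of $p'_r$. This proves the lemma when $2$ is invertible.

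Over $\Z$, (\ref{wick2}) shows that the traces with $M<n$ are $\Z[b]$-combinations of the $p_h$. In case D with $M=n$ it gives $T_h^-=P_h-T_h^+$. It remains to eliminate $T_h^-$ when $h=0$, $h=1$, or $r-h$ is odd. For $h=0$ and $h=1$ we have
$$\tr(\pi_-vX)=\tr(\pi_+Xv),\qquad \tr(\pi_-e_1vX)=x_n(v)\tr(\pi_-X)-\tr(\pi_+e_1Xv).$$
Finally, reversal of products is an anti-automorphism of $\mathrm{End}\,S$ over $\mathbb Q$, so it preserves the trace. It interchanges $\pi_\pm$ exactly when $r$ is odd. Moving $\pi_\pm$ past $\xi_h$ interchanges them exactly when $h$ is odd. So for $r-h$ odd, $T_h^-(I)=\pm\tr(\pi_+\xi_hX)$, where $X$ is $v_I$ reversed. $\Box$

\medskip
{\it Proof of Lemma \ref{min}.} Distinct elements of $\M$ differ in multidegree or in weight, except for the pairs $T_h^\pm(I)$. No pairing is decomposable, since a product of two linear generators has non-zero weight. In case A, a product with the multidegree of $p_h$ is a product of lower minors and has a different weight. The same holds for $p_h^*$.

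In the other cases, a product of generators of weight $\lambda$ with $\lambda_1=1$ has exactly one factor of non-zero weight. So $p_h$ ($h\le r$) and $p'_r$ are indecomposable, having the least degree in their weights. Suppose $G=O(V)$, the characteristic is not $2$, and $h<n/2$. The products with the degree and weight of $p_{n-h}$ are $p_h$ times pairings. A reflection fixing $e_1,\dots,e_h$ fixes these and negates $p_{n-h}$. So $p_{n-h}$ is indecomposable.

It remains to treat the traces over $\mathbb F_2$. Let $I=\{1,\dots,N\}$ and $N\ge n-h$. In case D assume $h<r$ and $N\equiv h\pmod 2$. We evaluate at an integer point. Put $v_j=e_{\bar j}$ for $j\le h$. For $j>h$ put $v_j=e_r+e_{r+1}$ in case D, and $v_j=e_{r+1}$ in case B. In case B with $N-h$ odd, replace $2(r-h)$ of the latter by the vectors $e_i\pm e_{\bar i}$, $h<i\le r$. Then $v_{h+1}\cdots v_N$ acts as $\pm1$ on the exterior algebra $S'$ in $\theta_{h+1},\dots,\theta_r$.

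Put $a=r-h$ in case B and $a=r-h-1$ in case D. A trace of weight $\omega_h$ vanishes at our point unless it involves $v_1,\dots,v_h$. Otherwise it is, up to sign, the trace on $S'$ (or on a half of $S'$) of a monomial in pairwise orthogonal vectors with $q=\pm1$. So it is $0$ or $\pm2^a$, and for the index set $I$ it is $\pm2^a$. Likewise, traces of weight zero are divisible by $2^{a+h}$, hence even. All the $b(v_i,v_j)$ are even.

It follows that every multilinear product of at least two generators, of weight $\omega_h$ and degree $N$, is divisible by $2^{a+1}$ at this point. For $p_h$ times pairings, this holds because $(N-h)/2>a$. If $T_h(I)$ or $T^\pm_h(I)$ were decomposable modulo $2$, it would be an integer combination of such products plus $2f$, with $f\in A$ of the same weight and multidegree. Its value would then be divisible by $2^{a+1}$, a contradiction. For $T_r(I)$ and $T'_r(I)$ in case D, use the point defined for $h=r-1$. There they equal $\pm1$, while the multilinear generators of weight zero are even.

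Finally we separate $T_h^+(I)$ from $T_h^-(I)$ for $2\le h\le r-2$, $h\equiv r\pmod 2$, $N\ge n-h+2$. For $i=h-1,h+1,\dots,r-1$, let $g_i\in SO(V)$ permute the pairs $(e_j,e_{\bar j})$, $h-1\le j\le r$, and send $e_{h-1},e_h$ to $e_i,e_{i+1}$. Let $X_i$ be the integral root derivation $Y\mapsto[Y,e_{\overline{i+1}}e_{\bar i}]$. The operator $D=\sum X_ig_i$ acts on $\Z[W]$ and commutes with multiplication by $SO(V)$-invariants.

We have $X_i(e_ie_{i+1})=e_ie_{\bar i}+e_{i+1}e_{\overline{i+1}}-1$. Hence, as operators on $S$,
$$D\xi_h=\Bigl(\frac{r-h+2}2-\deg\Bigr)\xi_{h-2}.$$
Modulo $2$ the factor in brackets is $\pi_\epsilon$ for one sign $\epsilon$. By equivariance, $DT_h^\epsilon\equiv T^\epsilon_{h-2}$ and $DT_h^{-\epsilon}\equiv0$. In $\bigwedge^hV$ we have $D\xi_h=\xi_{h-2}\wedge\sum_{i\le r}e_i\wedge e_{\bar i}$, which gives
$$Dp_h(J)\equiv\sum_{i<j\text{ in }J}b(v_i,v_j)\,p_{h-2}(J\setminus\{i,j\}).$$
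So, modulo $2$, $D$ takes decomposable covariants of weight $\omega_h$ to decomposable covariants. We have shown that $T^\epsilon_{h-2}(I)$ is indecomposable. Hence a decomposable combination of the $T_h^\pm(I)$ does not involve $T_h^\epsilon(I)$. Since $T_h^{-\epsilon}(I)$ is indecomposable, the combination is zero. $\Box$

\section{Syzygies.}\label{S4}

Take exterior variables $\zeta_j,\eta_j$ and put $u_i=\sum_jx_i(v_j)\zeta_j$, $u_i^*=\sum_jy_i(\phi_j)\eta_j$. The minors are the coefficients of
$$\p_h=u_nu_{n-1}\cdots u_{n-h+1},\qquad \p^*_k=u^*_1\cdots u^*_k,\qquad \p'_r=\p_{r-1}u_r.$$
In the ordinary tensor product of the two exterior algebras put $c^{(s)}=\sum_{|\Sigma|=s}u_\Sigma\otimes u^*_\Sigma$. Its coefficients are the $s\times s$ minors of the matrix $(\phi_j(v_i))$. In the product of $\p_h\otimes\p_k^*$ with $c^{(s)}$, only the sets $\Sigma\subseteq\{k+1,\dots,n-h\}$ survive. So for $s\ge1$ and $0\le h,k\le n$,
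\begin{equation}\label{R1}
(\p_h\otimes\p^*_k)\,c^{(s)}=
\begin{cases}(-1)^{\binom s2}\,\p_{n-k}\otimes\p^*_{n-h}&\text{if }h+k+s=n,\\
0&\text{if }h+k+s>n.\end{cases}
\end{equation}
The relation in \cite[Section 4]{sh}, part of which is credited there to Vinberg, is of the first type.

In cases B and D we read (\ref{R1}) with $\phi_j=b(v_j,\cdot)$. Then $\p^*_k=\p_k$, except that $\p_k^*=2\p_k$ for $k>r$ in case B.

In case C let $\beta^{(s)}$ be the $s$-th divided power of $\sum_{i\le r}u_iu_{\bar i}$. Its coefficients are the $\Pf(J)$, $|J|=2s$. As above,
\begin{equation}\label{R2}
\p_h\,\beta^{(s)}=0\qquad(0\le h\le r,\ h+s>r).
\end{equation}

In case D put $\delta(z_0\cdots z_r\otimes w)=\sum_i(-1)^{r-i}z_0\cdots\widehat{z_i}\cdots z_r\otimes wz_i$, for $z_i$ of degree one. The two terms on the right of the next formula equal $\p_r\otimes\p'_r\pm\p'_r\otimes\p_r$, so
\begin{equation}\label{R3}
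2\,\p_r\otimes\p'_r=(\p_{r-1}\otimes\p_{r-1})\,c^{(1)}+\delta(\p_{r+1}\otimes\p_{r-1}).
\end{equation}

The ring generated by the lower minors of a generic matrix is defined, over any $K$, by the quadratic Pl\"ucker and incidence relations \cite[Chapters 8, 9]{fu}.

\begin{theorem}\label{syz}
Let $G\ne O(V)$ or let $2$ be invertible in $K$. For all $l,m$, the syzygies of $\M$ are generated by the Pl\"ucker and incidence relations among the $p_h$ (and among the $p_h^*$ in case A), together with the coefficients of (\ref{R1}) in cases A, B, D and of (\ref{R2}) in case C. In case D one adds (\ref{R3}) and the images of the preceding relations under $p_r\mapsto p'_r$, $p_h\mapsto-p_h$ $(h>r)$.
\end{theorem}

{\it Proof.} Let $\tilde A$ be the algebra of covariants of the same series, with $n$ replaced by a large $\tilde n$, odd for $G=O(V)$. The pairings in $\tilde A$ are algebraically independent over the ring of minors. Indeed, specialize a block of $l$ rows not involved in the minors to the unit matrix. Then each pairing contains a variable of its own linearly. So, by Theorem \ref{main}, $\tilde A$ is defined by the Pl\"ucker and incidence relations, and does not depend on $\tilde n$.

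Let $B$ be the quotient of $\tilde A$ by (\ref{R1}) or (\ref{R2}), and by the minors of order greater than $n$ (greater than $r$ in case C). Grade $\tilde A$ by the sum of the orders of the minors. The top components of the relations of $B$ generate the ideal $J$ generated by the coefficients of
$$(\p_h\otimes\p_k^*)\,c^{(s)},\ \ h+k+s>n,\qquad\text{respectively}\qquad\p_h\beta^{(s)},\ \ h+s>r,$$
where now $s\ge0$. Hence homogeneous elements spanning $\tilde A/J$ also span $B$.

{\it Claim: $(*)$ holds with $J$ in place of $A$.} As before, it suffices to extend one multilinear generator $g$ of $J$. Outside case C, $g$ is up to sign the determinant of the pairings between the vectors $e_1,\dots,e_k$, $v_i$ $(i\in I)$ and the covectors $x_{\tilde n},\dots,x_{\tilde n-h+1}$, $\phi_j$ $(j\in I')$. Its size is $h+k+s>n$. Up to transposition, the non-trivial extensions are by $x_k(v)$ and $x_{\tilde n-h}(v)$.

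For $x_k(v)$, replace $e_k$ by $v$. For $x_{\tilde n-h}(v)$, adjoin the vector $v$ and the covector $x_{\tilde n-h}$, and expand along $v$. The enlarged determinant and the cofactors of the $\phi_j(v)$ lie in $J$. The remaining terms form, up to sign, the required extension.

In case C, $g$ is the Pfaffian of the Gram matrix of $e_1,\dots,e_h$, $v_i$ $(i\in I)$. We either replace $e_h$ by $v$, or adjoin $e_{h+1}$ and $v$ and expand along $v$. This proves the claim.

Call a weight of $\tilde A$ {\it long} if it has more than $n$ non-zero coordinates in case A, more than $r$ in case C, or, for $G=O(V)$, if the first two columns of its Young diagram have more than $n$ boxes together. Every product of generators of long weight lies in $J$. Call an admissible word {\it good} if no partial weight is long. By the claim, every other admissible word is the leading term of a multilinear element of $J$. In cases A and C we can identify variables as in Section \ref{S2}. So a component of $B$ is spanned by as many elements as there are good words of its multidegree. For $G=O(V)$ we obtain this in the multilinear components.

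{\it Cases A and C.} Delete zero coordinates from the partial weights of a good word, and renumber its letters, to get an admissible word for the original $n$. This map is injective. It also keeps the letters sorted. This needs checking only in case A, where a letter $y_{\tilde n+1-j}$ acting on a negative coordinate is followed by a letter $y_i$ of the same covector acting on a non-negative one. After these two letters the weight has at least $j-1$ negative and $i$ positive coordinates. So $i\le n+1-j$, as required.

Thus a component of $B$ is spanned by at most as many elements as the rank of the free module onto which it maps. Hence $B=K[W]^U$.

{\it Cases B and D, multilinear part.} The irreducible modules of $O_n(\mathbb C)$ correspond to the diagrams that are not long. Tensoring with $V$ adds or removes one box in all ways that stay within this set \cite{we}. So the good words of length $N$ count the irreducible summands of $V^{\otimes N}$. Each summand has exactly one highest weight with $\lambda_r\ge0$.

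By Theorem \ref{main} and (\ref{R3}), $B$ maps onto the part of $K[W]^U$ with $\lambda_r\ge0$. By the count, this map is bijective in multilinear degrees. In case D, (\ref{R3}) reduces every monomial with $\lambda_r\ge0$ to monomials without $p'_r$. The weights with $\lambda_r\le0$ are symmetric under $x_r\leftrightarrow x_{r+1}$. So the algebra $\hat B$ defined by all the listed relations agrees with $K[W]^U$ in multilinear degrees.

{\it Cases B and D, other degrees.} Each component of $\hat B$ over $\Z[1/2]$ is finitely generated and maps onto a free module. So it suffices to treat algebraically closed fields of characteristic not $2$. Exterior algebras are Koszul \cite{pr}, so $S^dV$ has a finite resolution
$$0\to{\textstyle\bigwedge^d}V\to\dots\to\bigoplus_iV^{\otimes i}\otimes{\textstyle\bigwedge^2}V\otimes V^{\otimes(d-2-i)}\to V^{\otimes d}\to S^dV\to0$$
by sums of tensor products of exterior powers. In characteristic not $2$ these have good filtrations for $SO(V)$ \cite{aj,ma}. So tensor products of such resolutions stay exact on $U$-invariants.

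Thus a component of $K[W]^U$ is the quotient of a multilinear component by the elements $f-\sigma f$, where $\sigma$ transposes two variables that are being identified. The corresponding component of $\hat B$ is a quotient of the same multilinear component, and these elements vanish in it. Hence the two components coincide. $\Box$

\medskip
The next result covers all rings, including the case left out of Theorem \ref{syz}.

\begin{theorem}\label{str}
Let $K$ be arbitrary.

(a) The syzygies among the $F_\gamma$ and the $q(v_t)$ are generated by the expansions of the non-standard products $F_\gamma F_{\gamma'}$ in the basis (\ref{std}).

(b) For $G=O(V)$, the syzygies among the basic polynomials are generated by those of degree at most $2$ in the minors and traces, with coefficients polynomial in the pairings.
\end{theorem}

{\it Proof.} (a) Encode a monomial $\mu$ by an integer vector $[\mu]$. It lists, for each letter $z$, the weight of the part of $\mu$ in the letters up to $z$. In case B it also lists the exponents of the $x_{r+1}(v_t)$. This encoding is injective and additive. For a reduced $\mu\in\Gamma$, the vector $[\mu_s]$ records the signs of the entries of $[\mu]$ of absolute value at least $s$.

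So a product of the $F_\gamma$ is standard exactly when $\prod\gamma$ is reduced and the vectors $[\gamma]$ have nested supports and no opposite entries. These are conditions on pairs. Given a non-standard product, expand a non-standard pair in it. All resulting terms but one have a smaller leading monomial. In the remaining term, one of the following happens:

\noindent$\bullet$ the number of factors $q(v_t)$ grows;

\noindent$\bullet$ that number is unchanged and $\sum|\mathrm{supp}[\gamma]|$ drops;

\noindent$\bullet$ both are unchanged and $\sum|\mathrm{supp}[\gamma]|^2$ grows.

\noindent There are finitely many products of a given multidegree, so the process ends with a combination of standard products. These are linearly independent, which proves (a).

(b) Let $L$ be the $\Z[q,b]$-span of $1$, the basic minors and the traces. We first show that $L$ is stable under multiplication by traces of weight zero.

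Iterating (\ref{comm}) writes the scalar $p_h(I)$ as a sum of terms $\pm Y\xi_hY'$, with $Y,Y'$ products of vectors. So $p_h(I)\tr(\pi X)\in L$. The same holds for $p'_r$.

For a product of two traces we use an integral form of the Fierz identity. Let $X=v_I$ and $X^{[k]}=\sum_{|J|=2k}\pm\Pf(J)v_{I\setminus J}$. Inverting (\ref{wick}) gives
$$X_{|I|-2s}=\sum_{k\ge s}(-1)^{k-s}\binom ks2^{-k}X^{[k]}.$$
Hence, for an integer-valued polynomial $f$ of degree $d$, the element
$$Z=2^d\sum_sf(s)X_{|I|-2s}$$
is an integer combination of the $X^{[k]}$. Indeed, the coefficient of $X^{[k]}$ is $2^{d-k}$ times the $k$-th difference of $f$ at $0$.

The integers $s$ with $0<|I|-2s<n$ form an interval of $d$ elements. Here $d=r$ in case B, and $d=r-1$ in case D, where we may assume $|I|$ even. Take $f=\binom{s-s_0}d$, vanishing on this interval. In case B, $Z$ acts as the scalar $\pm T_0(I)$. In case D it acts on each of $S^\pm$ as one of the scalars $\pm T_0^+(I)$, $\pm T_0^-(I)$. The two families $T_0^\pm$ span the same $\Z[b]$-module, by the proof of Lemma \ref{red}. Inserting $Z$ into a trace now gives the required stability.

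Consequently $L$ contains every element of $A$ of weight $\lambda$ with $\lambda_1\le1$, in particular all the $F_\gamma$. Let $B$ be the algebra defined by the syzygies of degree at most $2$. In $B$, factors of weight zero can be absorbed one at a time into an element of $L$. A standard product with $\lambda_1\le2$ has at most two factors of non-zero weight, so it equals in $B$ an expression of degree at most $2$. Therefore the expansions of the basic polynomials in the basis (\ref{std}) hold in $B$, and so do the relations of (a). Thus $K[W]^U$ maps onto $B$, and this map is inverse to the natural one. $\Box$

\medskip
{\bf Remark.} The proof of Lemma \ref{ext} constructs the $F_\gamma$, so the relations of Theorem \ref{str} can be computed by subtracting leading terms. We do not have closed formulas for them when $G=O(V)$ and $2$ is not invertible. We do not claim that the systems of relations in Theorems \ref{syz} and \ref{str} are minimal.

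\begin{thebibliography}{99}
\bibitem{aj} H. H. Andersen, J. C. Jantzen, Cohomology of induced representations for algebraic groups, Math. Ann. 269 (1984).
\bibitem{dp} C. De Concini, C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976).
\bibitem{do} M. Domokos, Characteristic free description of semi-invariants of $2\times2$ matrices, arXiv:1902.08014.
\bibitem{df1} M. Domokos, P. E. Frenkel, On orthogonal invariants in characteristic 2, arXiv:math/0303106.
\bibitem{df2} M. Domokos, P. E. Frenkel, Mod 2 indecomposable orthogonal invariants, arXiv:math/0310029.
\bibitem{ew} T. J. Enright, J. F. Willenbring, Hilbert series, Howe duality and branching for classical groups, Ann. of Math. 159 (2004).
\bibitem{eh} W. Q. Erickson, M. Hunziker, Stanley decompositions of modules of covariants, Algebr. Comb. 9 (2026), 739--788.
\bibitem{fu} W. Fulton, Young Tableaux, Cambridge Univ. Press, 1997.
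\bibitem{hkl} R. Howe, S. Kim, S. T. Lee, Double Pieri algebras and iterated Pieri algebras for the classical groups, Amer. J. Math. 139 (2017).
\bibitem{ja} S. G. Jackson, Standard monomial theory for reductive dual pairs, Ph.D. thesis, Yale University, 2003.
\bibitem{jan} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., AMS, 2003.
\bibitem{kl} S. Kim, S. T. Lee, Pieri algebras for the orthogonal and symplectic groups, arXiv:0907.1336.
\bibitem{man} C. Manon, Cox rings of moduli of quasi parabolic principal bundles and the $K$-Pieri rule, arXiv:1309.5666.
\bibitem{ma} O. Mathieu, Filtrations of $G$-modules, Ann. Sci. \'Ec. Norm. Sup. 23 (1990).
\bibitem{na} T. Nakashima, Crystal base and a generalization of the Littlewood--Richardson rule for the classical Lie algebras, Comm. Math. Phys. 154 (1993).
\bibitem{pr} S. B. Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152 (1970).
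\bibitem{sh} D. A. Shmel'kin, First Fundamental Theorem of Invariant Theory for covariants of classical groups, arXiv:math/0006110.
\bibitem{wa} Y. Wang, Sign Hibi cones and the anti-row iterated Pieri algebras for the general linear groups, J. Algebra 410 (2014).
\bibitem{we} H. Wenzl, On the structure of Brauer's centralizer algebras, Ann. of Math. 128 (1988).
\end{thebibliography}
\end{document}
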